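\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[utf8]{inputenc}
\usepackage{a4}
\numberwithin{equation}{section}
\def\eps{\varepsilon}
\def\RR{{\mathbb R}}
\def\CC{{\mathbb C}}
\def\AA{{\mathcal A}}
\def\HH{{\mathcal H}}
\def\cR{{\mathcal R}}
\def\re{{\rm Re}\,}
\def\im{{\rm Im}\,}
\def\Ad{{\rm Ad}\,}
\def\la{\langle}
\def\ra{\rangle}
\def\qed{\hfill$\square$\medskip}

\begin{document}
\title{Hidden Translations for Disjoint Intervals\\ in Conformal Field Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For the free chiral Fermi field, a change of localization turns the vacuum
modular flow of $n$ disjoint intervals into a dilation. We show that this
remains true in every chiral conformal quantum field theory. The algebra of any
$n$-interval carries $n$ commuting half-sided translation groups of positive
energy, which are dilated by the modular group and have the vacuum as their
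only invariant vector. The fixed points of any $n-1$ of them are a copy of the
original theory on a half-line, and these $n$ copies are independent in the
vacuum state. In particular, the modular flow is a K-flow, the centralizer of
the vacuum is trivial, and the modular operator is unitarily equivalent to that
of a single interval. Whether the $n$ copies always generate the whole algebra
remains open.
\end{abstract}

\section{Introduction}

In a chiral conformal theory, the vacuum modular group of an interval consists
of M\"obius transformations \cite{GF,BGL}. In a suitable coordinate these are
the dilations of a half-line. Their ergodic and spectral properties follow from
the fact that they rescale the translations, which have positive energy and map
the half-line into itself.

For a union $E$ of $n\geq2$ disjoint intervals there are no such M\"obius
transformations, and the vacuum modular flow is known only for free fields. For
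the Fermi field, it is a geometric flow combined with a mixing of $n$ points
\cite{CH,LMR}. Rehren and Tedesco \cite{RT} traced this back to a
vacuum-preserving isomorphism with $n$ Fermi fields in one interval, under which
the flow becomes a dilation again. Already for the $U(1)$ current in two
intervals, the modular Hamiltonian is completely nonlocal \cite{ACHP}. For
general theories, one has integral equations for its matrix elements \cite{H},
and product states with geometric modular action \cite{KL,LMR}. To our
knowledge, it was not even known whether the vacuum modular flow of $E$ is
ergodic.

We prove that a change of localization which makes the flow geometric exists in
every conformal net and for every $E$. Each endpoint of $E$ gives rise to a
``hidden'' translation group. It has positive energy, fixes the vacuum, acts
half-sidedly on the algebra $\AA(E)$, and is dilated by the modular group. The
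$n$ groups attached to the left endpoints commute, and the vacuum is their only
common invariant vector. This determines the modular operator up to unitary
equivalence and shows that the flow is a K-flow.

The isomorphism of \cite{RT} also has a general counterpart. It is the M\o ller
morphism which compares the modular flow of $E$ with the modular flows of its
components. It embeds $n$ independent copies of the theory into $\AA(E)$ and
preserves the vacuum state. Each copy is exactly the fixed point algebra of
$n-1$ hidden translations.

Several ideas are borrowed. De Boer and Lamprou \cite{BL} proposed on physical
grounds that shape variations of modular Hamiltonians contain ``scrambling
modes'' which grow like $e^{2\pi|t|}$ under the modular flow. Related
constructions, and the link with K-systems, appear in \cite{OFL}, and shape
variations for the Fermi field in several intervals are studied in \cite{CCHW}.
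The null energy along a modular cocycle flow is the main tool of \cite{CF}. Our
first step is a version of Borchers' theorem \cite{B1} without an invariant
vector, and it uses the analytic function from Florig's proof \cite{Fl}. The
comparison of modular groups near the boundary of a region goes back to
\cite{Fr}, and M\o ller morphisms are a standard tool in statistical mechanics
\cite{Ro}.

\medskip

{\bf Remark:} We do not prove that the $n$ copies generate $\AA(E)$, as they do
for the Fermi field. In the language of scattering theory, we prove asymptotic
completeness for each single channel, but not for several channels at once. None
of the results below depends on this point.

\section{The starting point}

Let $I\mapsto\AA(I)$ be a nontrivial diffeomorphism covariant net on $S^1$,
local or graded local \cite{GF,CKL}, on a separable Hilbert space $\HH$ with
vacuum vector $\Omega$ and vacuum state $\omega$. Neither rationality nor strong
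additivity is assumed. We use the following standard facts.

\begin{enumerate}
\item[(A)] $\AA(I)$ is a factor, generated by the algebras of any family of
intervals whose union is $I$, and $\Omega$ is cyclic and separating for it. If a
M\"obius map $\xi$ takes $I$ onto $\RR_+$, the modular group $\Delta_I^{it}$
implements $\xi\mapsto e^{-2\pi t}\xi$ \cite{GF,BGL,CKL}.
\item[(B)] Regard a real function $f\in C^\infty(S^1)$ as the vector field
$f\partial_\varphi$. The smeared stress-energy tensor $T(f)$ is defined, linear
in $f$, and essentially self-adjoint on the domain of $L_0=T(1)$. The unitary
$e^{isT(f)}$ implements the flow of $f$, and is an even element of $\AA(I)$ if
$f$ is supported in $I$ \cite{CW}. If $f\geq0$, then $T(f)$ is bounded below
\cite{FH}.
\item[(C)] If $p\geq0$ is a nonzero M\"obius vector field, then $T(p)\geq0$, with
kernel $\CC\Omega$. The eigenvalue $0$ of $L_0$ is isolated.
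\end{enumerate}

Let $I_j=(a_j,b_j)$, $j=1,\dots,n$, be $n\geq2$ intervals with disjoint closures,
in counterclockwise order. Put $E=\bigcup_jI_j$ and $M=\AA(E)=\bigvee_j\AA(I_j)$.
We write $\Delta$, $J$ and $\sigma_t=\Ad\Delta^{it}$ for the modular data of
$(M,\Omega)$, and $\sigma^j_t$ for the modular group of $\AA(I_j)$. Let
$\xi_j:I_j\to\RR_+$ be the M\"obius map with derivative $1$ at $a_j$, and let
$\tau^j_s$ ($s\geq0$) be the endomorphism of $\AA(I_j)$ given by
$\xi_j\mapsto\xi_j+s$. The graded tensor product is denoted by $\otimes^t$.

\medskip

{\bf Theorem:} {\sl
\begin{enumerate}
\item[\rm(i)] There are $n$ commuting unitary groups $U_j(s)=e^{isQ_{a_j}}$ with
$Q_{a_j}\geq0$ and $U_j(s)\Omega=\Omega$, such that
\[
U_j(s)MU_j(s)^*\subset M\quad(s\geq0),\qquad
\Delta^{it}U_j(s)\Delta^{-it}=U_j(e^{-2\pi t}s).
\]
\item[\rm(ii)] Only the multiples of $\Omega$ are invariant under all $U_j$.
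\item[\rm(iii)] The strong limits
$\beta_j(x)=\lim_{t\to+\infty}\sigma_{-t}(\sigma^j_t(x))$ exist for
$x\in\AA(I_j)$, and combine into an injective normal homomorphism
\[
\beta:\AA(I_1)\otimes^t\cdots\otimes^t\AA(I_n)\to M,\qquad
\omega\circ\beta=\omega\otimes\cdots\otimes\omega .
\]
It intertwines the modular groups, and it intertwines $\tau^j_s$ with
$\Ad U_j(s)$.
\item[\rm(iv)] $\beta_j(\AA(I_j))$ is the set of all elements of $M$ that commute
with $U_k$ for every $k\neq j$.
\end{enumerate}}

The starting point of the proof is a statement about an arbitrary von Neumann
algebra $M$ with a cyclic and separating unit vector $\Omega$. Scalar products
are antilinear on the left. For a self-adjoint operator $H$ that is bounded
below, $H[\eta]\in(-\infty,\infty]$ denotes its quadratic form. For $x=x^*\in M$,
put
\begin{equation}\label{eta}
\eta_x=\Delta^{1/4}x\Omega,\qquad
\Xi_x=\int\Delta^{it}\,xJx\Omega\;d\nu(t),\qquad
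d\nu(t)=\frac{2\,dt}{\cosh2\pi t}.
\end{equation}
The vectors $\eta_x$ are total in $\HH$. Since $\nu$ is a probability measure
and $Jx\Omega=\Delta^{1/2}x\Omega$, one has $\la\Xi_x,\Omega\ra=\|\eta_x\|^2$.

\medskip

{\bf Proposition 1:} {\sl Let $H\geq0$ be self-adjoint with $\Omega$ in its
domain, and suppose that $u(s)=e^{isH}$ satisfies $u(s)Mu(s)^*\subset M$ for
$s\geq0$. Then the strong limits
\begin{equation}\label{limit}
U(s)=\lim_{t\to+\infty}\Delta^{-it}\,u(e^{-2\pi t}s)\,\Delta^{it}
\end{equation}
exist and form a unitary group $e^{isQ}$ with $Q\geq0$, $Q\Omega=0$,
$\Delta^{it}Q\Delta^{-it}=e^{-2\pi t}Q$, and $U(s)MU(s)^*\subset M$ for $s\geq0$.
For $x=x^*\in M$ and $s>0$,
\begin{equation}\label{law}
\Big\la\eta_x,\frac{1-e^{-sH}}s\,\eta_x\Big\ra
=\Big\la\eta_x,\frac{1-e^{-sQ}}s\,\eta_x\Big\ra
+\int\rho\big(se^{-2\pi t},\sigma_t(x)\big)\,d\nu(t),
\end{equation}
where $\rho(\eps,x)=\eps^{-1}\im\la Jx\Omega,u(\eps)x\Omega\ra$. With
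$\kappa=\|H\Omega\|$, one has $|\rho(\eps,x)|\leq\kappa\|x\|^2$ and
\begin{equation}\label{err}
\big|\rho(\eps,x)-\re\la xJx\Omega,H\Omega\ra\big|
\leq\kappa\|x\|\,\|(u(\eps)-1)Jx\Omega\|+\|x\|^2\delta(\eps),
\end{equation}
where $\delta(\eps)\to0$ as $\eps\to0$, independently of $x$. In particular,
\begin{equation}\label{form}
H[\eta_x]=Q[\eta_x]+\re\la\Xi_x,H\Omega\ra .
\end{equation}}

{\em Proof:} Put $H_t=e^{-2\pi t}\Delta^{-it}H\Delta^{it}$. We first show that
$e^{-sH_t}$ converges weakly, uniformly in a suitable sense, and then improve
this to strong convergence.

Let $x,y\in M$ be self-adjoint and $\eps\geq0$. The self-adjoint operators
$JxJ\in M'$ and $u(\eps)yu(\eps)^*\in M$ commute, so
$\la Jx\Omega,u(\eps)yu(\eps)^*\Omega\ra$ is real. Therefore
\begin{equation}\label{r}
r(\eps;x,y):=\im\la Jx\Omega,u(\eps)y\Omega\ra
=\im\la u(\eps)^*Jx\Omega,\;y\,(1-u(\eps)^*)\Omega\ra ,
\end{equation}
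and $|r(\eps;x,y)|\leq\|x\|\|y\|\min(1,\kappa\eps)$. This gives the bound on
$\rho$. It also gives \eqref{err}, with
$\delta(\eps)=\|\eps^{-1}(1-u(\eps)^*)\Omega-iH\Omega\|$.

Fix $s>0$. For $0\leq\im z\leq\frac12$ and $w=e^{2\pi z}$, define
\[
F(w)=\la\Delta^{-i\bar z}Jx\Omega,\;e^{iswH}\Delta^{-iz}y\Omega\ra .
\]
This function is bounded and holomorphic in the upper half-plane, and continuous
up to $\RR\setminus\{0\}$. For $v=e^{-2\pi t}$ one finds
\begin{gather*}
F(iv)=\la\eta_x,e^{-sH_t}\eta_y\ra,\\
\im F(v)=r(sv;\sigma_tx,\sigma_ty),\qquad
\im F(-v)=-r(sv;\sigma_ty,\sigma_tx).
\end{gather*}
Since $\im F$ is the Poisson integral of its boundary values, there is a real
constant $c$ with
\begin{equation}\label{schwarz}
F(w)=c+\frac1\pi\int_\RR\im F(v)\,\frac{w}{v(v-w)}\,dv .
\end{equation}
By the bound on $r$, we get $|F(i\lambda)-c|\leq\|x\|\|y\|\,\theta(s\lambda)$ for
$\lambda>0$, where
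\[
\theta(\lambda)=\frac1\pi\int_\RR\frac{\lambda\min(1,\kappa|v|)}
{|v|\,|v-i\lambda|}\,dv\;\longrightarrow\;0\qquad(\lambda\to0).
\]
Hence $e^{-sH_t}$ converges weakly to a positive contraction $G(s)$, and
\begin{equation}\label{weak}
\big|\la\eta_x,(e^{-sH_t}-G(s))\eta_y\ra\big|
\leq\|x\|\|y\|\,\theta(se^{-2\pi t}).
\end{equation}

For strong convergence, put $G=G(1)$ and $g_N=\exp(-(\log\Delta)^2/N)$. Each
operator $g_N\Delta^\alpha$ has the form $\int h(t)\Delta^{it}dt$ with
$h\in L^1$, and $M'\Omega=\Delta^{1/2}M\Omega$. So the dense set
$\bigcup_Ng_NM\Omega$ consists of vectors
\[
\zeta=x\Omega=x'\Omega\in\Delta^{1/4}M\Omega\qquad(x\in M,\;x'\in M').
\]
For the same reason, for $y\in M$ and $y'\in M'$,
\begin{equation}\label{smooth}
g_N(y\Omega+y'\Omega)=\Delta^{1/4}y''\Omega,\qquad
y''\in M,\quad\|y''\|\leq C_N(\|y\|+\|y'\|).
\end{equation}

Fix such a $\zeta$. The unitaries $u_t(s)=e^{isH_t}$ satisfy
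$\|(u_t(s)-1)\Omega\|\leq\kappa|s|e^{-2\pi t}$. They map $M$ into itself for
$s\geq0$, and $M'$ into itself for $s\leq0$. Thus, up to an error
$O(\min(1,|s|e^{-2\pi t}))$, the vector $u_t(s)\zeta$ equals
$u_t(s)xu_t(s)^*\Omega\in M\Omega$ if $s\geq0$, and
$u_t(s)x'u_t(s)^*\Omega\in M'\Omega$ if $s\leq0$. This has two consequences.

First, the Poisson formula $e^{-H_t}=\pi^{-1}\int u_t(s)(1+s^2)^{-1}ds$ gives
\begin{equation}\label{balls}
e^{-H_t}\zeta=y_t\Omega+y_t'\Omega+o(1),
\end{equation}
with $y_t\in M$, $y_t'\in M'$, $\|y_t\|\leq\|x\|$ and $\|y'_t\|\leq\|x'\|$.

Second, let $\Pi$ be the spectral projection of $\Delta$ for $(\Lambda,\infty)$.
For $y\in M$ we have $\|\Pi y\Omega\|\leq\Lambda^{-1/2}\|y\|$. The bounded
holomorphic function $s\mapsto\Pi u_t(s)\zeta$ on the upper half-plane is
therefore $O(\Lambda^{-1/2}+e^{-2\pi t})$ on the interval $(0,1)$. This interval
has harmonic measure $\frac14$ at $s=i$, so
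\[
\|\Pi e^{-H_t}\zeta\|\leq C\,(\Lambda^{-1/2}+e^{-2\pi t})^{1/4}.
\]
Using $M'$ and the interval $(-1,0)$, one gets the same bound for the spectral
projection for $(0,\Lambda^{-1})$. Consequently
\begin{equation}\label{tight}
\lim_{N\to\infty}\;\limsup_{t\to\infty}\|(1-g_N)e^{-H_t}\zeta\|=0 .
\end{equation}

By \eqref{smooth}--\eqref{tight}, for large $t$ the vector $e^{-H_t}\zeta$ lies,
to any prescribed accuracy, in the image of a fixed ball of $M$ under
$y\mapsto\Delta^{1/4}y\Omega$. Then \eqref{weak} implies
$\la e^{-H_t}\zeta,(e^{-H_t}-G)\zeta\ra\to0$. Thus
$\|e^{-H_t}\zeta\|\to\|G\zeta\|$, and $e^{-H_t}\to G$ strongly.

It follows that $G(s)=G^s$. Letting $s\to0$ in \eqref{weak} at $t=0$ shows that
$G$ is injective. So $G=e^{-Q}$ with $Q\geq0$, and $H_t\to Q$ in the strong
resolvent sense. This gives \eqref{limit}, from which the stated properties of
$U$ and $Q$ are immediate.

Finally, for $x=y$ the function $\im F$ is odd on $\RR$, and \eqref{schwarz}
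becomes
\[
F(i)=c-\frac2\pi\int_0^\infty\frac{\im F(v)}{v(1+v^2)}\,dv,\qquad
c=\la\eta_x,e^{-sQ}\eta_x\ra .
\]
With $v=e^{-2\pi t}$, this is \eqref{law}. The limit $s\to0$ gives \eqref{form}.
\qed

If instead $u(s)Mu(s)^*\subset M$ for $s\leq0$, the proposition applies to $M'$.
This replaces $\Delta$ by $\Delta^{-1}$ and $x$ by $JxJ$, and leaves $\eta_x$ and
$\Xi_x$ unchanged. So \eqref{form} holds in the same form, while
$\Delta^{it}Q\Delta^{-it}=e^{2\pi t}Q$. In either case, adding a constant to $H$
does not change $Q$.

Parts (i) and (iii) of the Theorem are proved in Sect.\ 3, and parts (ii) and
(iv) in Sect.\ 4. Sect.\ 5 treats ground states of other sectors.

\section{Symmetries}

\subsection{Hidden translations}

We return to $M=\AA(E)$. If $f\geq0$ vanishes at all $b_j$, its flow maps $E$
into itself for positive times. If it vanishes at all $a_j$, the same holds for
negative times. In both cases we call $f$ {\em half-sided}. By (B), Prop.\ 1
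applies to $T(f)$ plus a constant, and yields an operator $Q(f)\geq0$.

Suppose that $f\geq0$ vanishes at all endpoints. Then $e^{isQ(f)}$ normalizes $M$
and fixes $\Omega$, so it commutes with $\Delta$. The scaling law then forces
$Q(f)=0$.

For each endpoint $e$ of $E$, choose $f_e\geq0$ with $f_e(e)=1$, supported in a
small neighbourhood of $e$, such that the supports are disjoint. Near $a_j$, let
$f_{a_j}$ coincide with the vector field $\partial/\partial\xi_j$. Put
$Q_e=Q(f_e)$. The groups $e^{isT(f_{a_j})}$ commute by locality, and so do their
limits $U_j$. This proves part (i) of the Theorem.

\medskip

{\bf Proposition 2:} {\sl For all smooth $f\geq0$ and all $x=x^*\in M$,
\begin{equation}\label{sum}
T(f)[\eta_x]=\sum_ef(e)\,Q_e[\eta_x]+\re\la\Xi_x,T(f)\Omega\ra ,
\end{equation}
where both sides may be infinite and $0\cdot\infty=0$. If $f$ is half-sided, the
sum over $e$ equals $Q(f)[\eta_x]$.}

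\medskip

{\em Proof:} Put $q(f)=T(f)[\eta_x]-\re\la\Xi_x,T(f)\Omega\ra$. For $f,g\geq0$,
the form sum of $T(f)$ and $T(g)$ is a self-adjoint operator that agrees with
$T(f+g)$ on the domain of $L_0$. By (B) it equals $T(f+g)$. So $q$ is additive
and positively homogeneous.

For half-sided $f$, \eqref{form} gives $q(f)=Q(f)[\eta_x]\geq0$. Every $f\geq0$
is a sum of two half-sided functions. Hence $q$ is nonnegative, and therefore
monotone.

Let $h\geq0$ vanish exactly at the endpoints, with nondegenerate double zeros.
Then $q(h)=0$. Put $\tilde f=\sum_ef(e)f_e$. For each $\eps>0$ there is a
constant $C$ such that
\[
f\leq(1+\eps)\tilde f+Ch,\qquad\tilde f\leq(1+\eps)f+Ch ,
\]
because a nonnegative smooth function vanishes to second order at each of its
zeros. Thus $q(f)=q(\tilde f)=\sum_ef(e)Q_e[\eta_x]$. \qed

For a M\"obius vector field the last term in \eqref{sum} vanishes. This gives the
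exact dependence of the conformal energy on modular time.

\medskip

{\bf Corollary 1:} {\sl For $x=x^*\in M$,
\[
L_0[\Delta^{it}\eta_x]=e^{2\pi t}\sum_jQ_{a_j}[\eta_x]
+e^{-2\pi t}\sum_jQ_{b_j}[\eta_x].
\]}

\subsection{The embedding}

Fix $j$. Let $\tilde I=(a_j,b_{j-1})$, with indices taken modulo $n$. This
interval contains $E$, so $\AA(I_j)\subset M\subset\AA(\tilde I)$. Let $P\geq0$
generate the parabolic M\"obius group that fixes $a_j$, normalized such that
$e^{iP}$ takes $I_j$ onto $\tilde I$.

\medskip

{\bf Proposition 3:} {\sl The strong limit
$W_j=\lim_{t\to+\infty}\Delta^{-it}\Delta_{I_j}^{it}$ exists. It is an isometry
with $W_j\Delta_{I_j}^{it}=\Delta^{it}W_j$, and
\begin{equation}\label{W}
\|W_j\zeta-\zeta\|^2\leq2P[\zeta]\qquad(\zeta\in\HH).
\end{equation}
Part {\rm(iii)} of the Theorem holds, and $\beta_j(x)\Omega=W_jx\Omega$.}

\medskip

{\em Proof:} For von Neumann algebras $N_1\subset N_2$ with a common cyclic and
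separating vector, $\Delta_{N_2}^{-it}\Delta_{N_1}^{it}$ extends to a strongly
continuous, contraction-valued function on the strip $0\leq\im z\leq\frac12$,
holomorphic in the interior \cite{B2,AZ}. Apply this to
\[
V=\Delta^{-iz}\Delta_{I_j}^{iz},\qquad
\tilde V=\Delta_{\tilde I}^{-iz}\Delta^{iz},
\]
regarded as functions of $w=-e^{-2\pi z}$ in the upper half-plane. By (A), the
identity $\tilde V(w)V(w)=e^{i(1+w)P}$ holds for real $z$, hence everywhere.
Since $\tilde V$ is a contraction,
\[
\|\zeta\|^2-\|V(w)\zeta\|^2\leq\|\zeta\|^2-\|e^{-\im w\cdot P}\zeta\|^2
\leq2\,\im w\cdot P[\zeta].
\]
The Pick kernel of a contractive holomorphic function,
\[
k(w,w')=\frac{\|\zeta\|^2-\la V(w)\zeta,V(w')\zeta\ra}{i(\bar w-w')},
\]
is positive semidefinite \cite{AM}. We have just seen that
$k(w,w)\leq P[\zeta]$, so $|k(w,w')|\leq P[\zeta]$. Letting $w$ and $w'$ approach
the negative real axis, we obtain
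\[
\big\|\big(\Delta^{-it}\Delta_{I_j}^{it}
-\Delta^{-it'}\Delta_{I_j}^{it'}\big)\zeta\big\|^2
\leq2\,|e^{-2\pi t}-e^{-2\pi t'}|\;P[\zeta].
\]
This proves the existence of $W_j$, and $t'=0$ gives \eqref{W}. The intertwining
property is immediate from the definition.

For $x\in\AA(I_j)$, the bounded family $\sigma_{-t}(\sigma^j_t(x))\in M$
converges on $\Omega$, hence on $M'\Omega$, hence strongly. The limit $\beta_j$
is a $*$-homomorphism which preserves $\omega$, and is therefore normal and
injective. It intertwines $\sigma^j_t$ with $\sigma_t$. The ranges of different
$\beta_j$ graded-commute, because the algebras $\AA(I_j)$ do.

Let $x$ be localized in $\{0<\xi_j<R\}$ and let $s\geq0$. For large $t$, the
operator $\sigma^j_t(x)$ is localized so close to $a_j$ that
$\exp(ise^{-2\pi t}T(f_{a_k}))$ acts on it as $\tau^j_{se^{-2\pi t}}$ if $k=j$,
and trivially if $k\neq j$. Taking the limit \eqref{limit} gives
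\begin{equation}\label{inter}
\Ad U_j(s)\circ\beta_j=\beta_j\circ\tau^j_s,\qquad
\Ad U_k(s)\circ\beta_j=\beta_j\quad(k\neq j)
\end{equation}
on such $x$, and by (A) and normality on all of $\AA(I_j)$.

Since $U_1$ fixes $\Omega$, it follows that for $s\geq0$
\[
\omega\big(\beta_1(x_1)\cdots\beta_n(x_n)\big)
=\big\la W_1\tau^1_s(x_1^*)\Omega,\;
\beta_2(x_2)\cdots\beta_n(x_n)\Omega\big\ra .
\]
Average over $s$. By (C) and the mean ergodic theorem, the factor $\omega(x_1)$
splits off. By induction, $\omega$ is the product state on the algebra generated
by the ranges of the $\beta_j$. As $\omega$ is faithful on $M$, uniqueness of the
GNS representation identifies this von Neumann algebra with the graded tensor
product. \qed

\section{Modular theory}

It remains to show that the hidden translations detect all of $M$. The idea is
visible in Cor.\ 1. If all $Q_{a_j}$ annihilate $\eta_x$, then the energy of
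$\Delta^{it}\eta_x$ should tend to zero. However, $Q_{b_j}[\eta_x]$ may be
infinite, so we need a version of this argument for spectral measures.

\medskip

{\bf Lemma:} {\sl Let $p\geq0$ be a nonzero M\"obius vector field, and let $\cR$
be the joint kernel of those $Q_{a_j}$ for which $p(a_j)\neq0$. Then for all
$\zeta\in\cR$ and $\delta>0$,
\[
\lim_{t\to+\infty}\big\|1_{[\delta,\infty)}(T(p))\,\Delta^{it}\zeta\big\|=0 .
\]}

{\em Proof:} The projection $\Pi$ onto $\cR$ commutes with $\Delta$. It is the
ergodic mean of the product of the relevant groups $U_j(s)$ over $s\geq0$. Taking
a weak limit point of the corresponding means in $M$, we find for each
$y=y^*\in M$ an $x=x^*\in M$ with $x\Omega=\Pi y\Omega$. So the vectors $\eta_x$
with $x\Omega\in\cR$ are total in $\cR$, and it suffices to prove the claim for
them. Smoothing $x$ with a Gaussian along the modular flow, we may also assume
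$\eta_x=y\Omega=y'\Omega$ with $y\in M$, $y'\in M'$. We normalize
$\|\eta_x\|=1$.

Write $p=f_++f_-$ with $f_\pm\geq0$, where $f_+$ vanishes near all $b_j$ and
$f_-$ vanishes near all $a_j$. Choose constants $c_\pm$ with
$H_\pm=T(f_\pm)+c_\pm\geq0$.

Take any sequence $t_k\to+\infty$ and put $\eta_k=\Delta^{it_k}\eta_x$. After
passing to a subsequence, $\Delta^{it_k}\Xi_x$ converges weakly to some
$\Xi_\infty$, and the spectral measures of $H_\pm$ and $T(p)$ in the vectors
$\eta_k$ converge weakly to probability measures $\mu_\pm$ and $\mu$ on the
compact set $[0,\infty]$. We have to show that $\mu$ is concentrated at $0$.

{\em Step 1: the means of $\mu_\pm$.} By Prop.\ 2, $Q(f_+)$ vanishes on $\cR$.
Moreover, $\Delta^{-it}e^{-sQ(f_-)}\Delta^{it}=\exp(-se^{-2\pi t}Q(f_-))$ tends
strongly to $1$. So if \eqref{law} is applied to $H_\pm$ and $\sigma_t(x)$, the
first term on the right disappears as $t\to+\infty$. The bound on $\rho$ gives
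\[
\limsup_{t\to+\infty}\,\la\Delta^{it}\eta_x,(1-e^{-sH_\pm})\Delta^{it}\eta_x\ra
\leq s\,\|x\|^2\|H_\pm\Omega\| .
\]
Since $|e^{i\eps\lambda}-1|^2\leq C(1-e^{-|\eps|\lambda})$ for $\lambda\geq0$,
this implies
\begin{equation}\label{cont}
\lim_{\eps\to0}\;\limsup_{t\to+\infty}
\|(e^{i\eps H_\pm}-1)\Delta^{it}\zeta\|=0 .
\end{equation}
This holds for a total set of $\zeta\in\cR$, hence for all $\zeta\in\cR$, and in
particular for $x\Omega$ and $Jx\Omega=\Delta^{1/2}x\Omega$.

Now apply \eqref{law} and \eqref{err} to $\sigma_{t_k}(x)$. Let first
$k\to\infty$ and then $s\to0$. The error terms in \eqref{err} are uniformly
bounded, so by \eqref{cont} and Fatou's lemma their $\nu$-integrals tend to zero.
We get
\[
\lim_{s\to0}\int\frac{1-e^{-s\lambda}}s\,d\mu_\pm(\lambda)
=\re\la\Xi_\infty,H_\pm\Omega\ra .
\]
Thus $\mu_\pm$ has no mass at $\infty$, and has this finite mean. Put
$u_\pm(\eps)=e^{i\eps T(f_\pm)}$. Since $\la\Xi_\infty,\Omega\ra=1$, we conclude
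that
\begin{equation}\label{char}
\lim_k\la\eta_k,u_\pm(\eps)\eta_k\ra=1+i\eps m_\pm+o(\eps),\qquad
m_\pm=\re\la\Xi_\infty,T(f_\pm)\Omega\ra .
\end{equation}
Here $m_++m_-=0$, because $T(p)\Omega=0$.

The real part of \eqref{char} gives
$\lim_k\|(u_\pm(\eps)-1)\eta_k\|^2=o(\eps)$. Inserting
$u_+u_--1=(u_+-1)+(u_--1)+(u_+-1)(u_--1)$, we obtain
\begin{equation}\label{prod}
\limsup_k\big|\la\eta_k,u_+(\eps)u_-(\eps)\eta_k\ra-1\big|=o(\eps).
\end{equation}

{\em Step 2: comparison with $T(p)$.} For real smooth $g,h$, put
\[
R_\eps(g,h)=e^{-i\eps T(h)}e^{-i\eps T(g)}e^{i\eps T(g+h)} .
\]
By the product rule, $(R_\eps(g,h)-1)\Omega=o(\eps)$.

The set $S={\rm supp}f_+\cap{\rm supp}f_-$ contains no endpoint. Choose smooth
cutoff functions $\chi$ and $\chi'$, compactly supported in $E$ and in the
interior of its complement, with $\chi+\chi'=1$ near $S$. Put
\[
v_\eps=R_\eps(\chi f_+,\chi f_-)\in M,\qquad
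v'_\eps=R_\eps(\chi'f_+,\chi'f_-)\in M'.
\]
For small $\eps$, the unitaries $R_\eps(f_+,f_-)$ and $v_\eps v'_\eps$ implement
the same diffeomorphism. Indeed, near a point of $S$ one cutoff equals $1$ and
the other $0$. Near any other point, $f_+$ or $f_-$ vanishes, and all three
diffeomorphisms are the identity there. So the two unitaries differ by a phase,
and evaluation on $\Omega$ shows that it is $1+o(\eps)$.

Since $\eta_k$ is created from $\Omega$ by $\Delta^{it_k}y\Delta^{-it_k}\in M$,
and also by $\Delta^{it_k}y'\Delta^{-it_k}\in M'$, we have uniformly in $k$
\[
\|(v_\eps v'_\eps-1)\eta_k\|
\leq\|y'\|\,\|(v_\eps-1)\Omega\|+\|y\|\,\|(v'_\eps-1)\Omega\|=o(\eps).
\]
Now $e^{i\eps T(p)}=u_+(\eps)u_-(\eps)R_\eps(f_+,f_-)$, so \eqref{prod} yields
\[
\limsup_k\big|\la\eta_k,e^{i\eps T(p)}\eta_k\ra-1\big|=o(\eps).
\]

{\em Step 3: positivity.} Integrate the last relation against
$s^{-1}e^{-\eps/s}d\eps$ over $\eps>0$. By Fatou's lemma,
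\[
\int\frac{d\mu(\lambda)}{1-is\lambda}=1+o(s)\qquad(s\to0).
\]
The real part shows that $\mu$ has no mass at $\infty$. The imaginary part shows
that $\int\lambda(1+s^2\lambda^2)^{-1}d\mu\to0$. By monotone convergence,
$\int\lambda\,d\mu=0$, so $\mu$ is concentrated at $0$. \qed

{\bf Proposition 4:} {\sl Parts {\rm(ii)} and {\rm(iv)} of the Theorem hold.}

\medskip

{\em Proof:} Let $\zeta$ be invariant under all $U_j$. Apply the Lemma with
$p=1$. By (C), the distance of $\Delta^{it}\zeta$ from $\CC\Omega$ tends to zero.
This distance does not depend on $t$, so $\zeta\in\CC\Omega$. This is (ii).

One inclusion in (iv) is contained in \eqref{inter}. For the other, let $x\in M$
commute with $U_k$ for all $k\neq j$. The operator $P$ of Sect.\ 3.2 is $T(p)$
for a M\"obius vector field $p\geq0$ with $p(a_j)=0$. So the Lemma applies to
$\zeta=x\Omega$. The subspace $W_j\HH$ is invariant under $\Delta^{it}$, and
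\eqref{W} gives
\[
{\rm dist}(\zeta,W_j\HH)={\rm dist}(\Delta^{it}\zeta,W_j\HH)
\leq\|1_{[\delta,\infty)}(P)\Delta^{it}\zeta\|+\sqrt{2\delta}\,\|\zeta\| .
\]
Letting $t\to+\infty$ and then $\delta\to0$, we find that $x\Omega$ lies in
$W_j\HH$, which is the closure of $\beta_j(\AA(I_j))\Omega$. The algebra
$\beta_j(\AA(I_j))$ is invariant under $\sigma_t$. By Takesaki's theorem
\cite{T}, it is the range of an $\omega$-preserving conditional expectation
$\mathcal E$. Then $\mathcal E(x)\Omega=x\Omega$, hence $x=\mathcal E(x)$. \qed

This completes the proof of the Theorem. Now put $U(s)=U_1(s)\cdots U_n(s)$ and
$M(s)=U(s)MU(s)^*$ for $s\geq0$. This decreasing family is the new localization,
in which $M(s)$ plays the role of the half-line $(s,\infty)$.

\medskip

{\bf Corollary 2:} {\sl The vacuum modular flow of $\AA(E)$ is a K-flow in the
sense of {\rm\cite{NT}}:
\[
\sigma_t(M(s))=M(e^{-2\pi t}s),\qquad\bigvee_{s>0}M(s)=M,\qquad
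\bigcap_{s>0}M(s)=\CC .
\]
On $\Omega^\perp$, the operator $\log\Delta$ has Lebesgue spectrum of infinite
multiplicity, so $\Delta$ is unitarily equivalent to the modular operator of a
single interval. The centralizer of $\omega$ in $M$ is trivial, and
$\varphi(\sigma_t(x))\to\omega(x)$ as $|t|\to\infty$ for all $x\in M$ and all
normal states $\varphi$.}

\medskip

{\em Proof:} The first two relations follow from (i) and the continuity of $U$.
Let $y=y^*$ lie in every $M(s)$. Then $U(s)yU(s)^*\in M$ for all real $s$. For
self-adjoint $x'\in M'$, the function $\la x'\Omega,U(s)y\Omega\ra$ is therefore
real on $\RR$. It is also bounded and holomorphic in the upper half-plane, hence
constant. So $y\Omega$ is invariant under $U$. By positivity of the $Q_{a_j}$, it
is invariant under each $U_j$, and (ii) gives $y\in\CC$.

On $\Omega^\perp$, the generator $Q$ of $U$ is injective, and $\Delta^{it}$ and
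$Q^{is}$ satisfy the Weyl relations. By the Stone--von Neumann theorem,
$\log\Delta$ has Lebesgue spectrum of uniform multiplicity there. The same is
true of $\log\Delta_{I_1}$, with infinite multiplicity, because already the
Virasoro vacuum module contains infinitely many irreducible M\"obius summands.
Since $W_1$ embeds $\Delta_{I_1}$ into $\Delta$, the multiplicity for $\Delta$ is
infinite as well.

By the Riemann--Lebesgue lemma, $\sigma_t(x)\Omega\to\omega(x)\Omega$ weakly. As
$\Omega$ is cyclic for $M'$, this gives $\sigma_t(x)\to\omega(x)$ weakly, and the
last two statements follow. \qed

In particular, the inclusion $M(1)\subset M$ is half-sided modular in every
theory. In \cite[Cor.\ 5]{RT}, such an inclusion was obtained for the Fermi field
from symmetric subintervals.

For the Fermi field, $\beta$ is the map found in \cite[Sect.\ 4]{RT}. The fields
$\chi_k(X)$ defined there are dilated by $\sigma_t$. If their mixing matrix is
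normalized to $1$ at $X=0$, then $\chi_k$ is asymptotic to the Fermi field near
$a_k$. So $\beta_k$ maps the Fermi field in $I_k$ to $\chi_k$, up to a constant
rescaling of $X$. In this case $\beta$ is onto, and $U_k$ translates $\chi_k$.

\section{The Ramond case}

Rehren and Tedesco point out that the modular theory of the Ramond state was not
known. For the free field, it has since been computed \cite{KVW}. Our method
applies to ground states of other sectors in any theory.

Let $\pi$ be a diffeomorphism covariant, positive-energy representation of $\AA$
in which (B) holds. In the graded case it may be of Ramond type. Assume that the
lowest eigenvalue $h$ of $L_0$ is isolated, with finite-dimensional eigenspace
$\mathcal G$. Let $\Psi\in\mathcal G$ be a unit vector that is cyclic and
separating for the algebras $\pi(\AA(I))$.

\medskip

{\bf Proposition 5:} {\sl For every $n$-interval $E$, including $n=1$, parts
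{\rm(i)} and {\rm(ii)} of the Theorem hold for $(\pi(\AA(E)),\Psi)$. Its modular
flow is a K-flow, with Lebesgue spectrum on $\Psi^\perp$.}

\medskip

{\em Proof:} Part (i) and Prop.\ 2 only require the reference vector to be in the
domain of $L_0$. The Lemma holds for $p=1$ with $L_0-h$ in place of $T(p)$; the
only change in its proof is that $m_++m_-=h$. So for $\zeta$ in the joint kernel
$\cR$ of the $Q_{a_j}$, the orbit $\Delta^{it}\zeta$ approaches $\mathcal G$. As
$\mathcal G$ is finite-dimensional, Wiener's theorem excludes continuous spectrum
of $\Delta$ on $\cR$. The eigenvectors of $\Delta$ in $\cR$ must lie in
$\mathcal G$. Thus $\cR\subset\mathcal G$.

Let $x=x^*\in\pi(\AA(E))$ with $x\Psi\in\cR$. Then
$e^{isL_0}xe^{-isL_0}\Psi=x\Psi$. For small $s$, both operators belong to a
common interval algebra, for which $\Psi$ is separating. So $x$ is invariant under
small rotations, hence under all rotations. It therefore graded-commutes with the
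algebra of every short interval, and by (A) with every interval algebra. Its odd
part anticommutes with itself and vanishes. Its even part is central in a factor,
hence a scalar. Since such vectors $x\Psi$ are total in $\cR$, we get
$\cR=\CC\Psi$. The rest follows as in Cor.\ 2. \qed

\section{Conclusion}

Two features of multilocal fermionization hold in every chiral conformal theory.

(1) The vacuum modular flow of an $n$-interval becomes a dilation after a change
of localization. The new localization is defined by $n$ hidden translation groups
with a unique vacuum. This fixes the spectral type of the modular operator and
makes the flow a K-flow.

(2) The algebra of the $n$-interval contains $n$ independent copies of the
one-interval theory, embedded so as to preserve the vacuum state. They are
recovered from the hidden translations as fixed point algebras.

It remains open whether $\beta$ is always onto. A proof would need an input that
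we have not used. To see this, let $\AA$ be the even part of the Fermi net, and
replace $M$ by the even part of the Fermi algebra of $E$, which is larger than
$\AA(E)$. All our arguments apply to this algebra. But the range of $\beta$ then
consists of the operators that are even in each $\chi_k$ separately, and these
form a proper subalgebra.

\end{document}
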